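\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ri}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{\bf Uniqueness of diffusion operators\\ and level-set estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a diffusion operator $H=-\sum_{k,l}\partial_k\,c_{kl}\,\partial_l$
on a connected open subset of $\Ri^d$ and a perturbation
$K=H+\sum_k c_k\,\partial_k+c_0$ whose drift is controlled by the matrix
$(c_{kl})$. Robinson proved that both operators are $L_1$-unique if $H$ is
Markov unique and the Riemannian balls are bounded and obey T\"acklind's volume
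condition.

We give a short time-independent proof which treats $H$ and $K$ together.
A bounded solution of the adjoint equation is tested against its own excess over
the barrier $e^{t+a\rho}$, where $\rho$ is the Riemannian distance to a point.
The mass of the excess grows exponentially as $t$ decreases. Repeated halving of
$a$ then bounds the T\"acklind integral by a telescoping sum.
\end{abstract}

\section{Introduction}\label{S1}

Fix a connected open set $\Omega\subseteq\Ri^d$ containing the origin. We study
the operators
\[
H=-\sum_{k,l=1}^d\partial_k\,c_{kl}\,\partial_l
\qquad\text{and}\qquad
K=H+c\cdot\nabla+c_0 ,
\]
both with domain $C_c^\infty(\Omega)$. All coefficients are real. The entries
$c_{kl}=c_{lk}$ belong to $W^{1,\infty}_{\loc}(\Omega)$ and the matrix
$C(x)=(c_{kl}(x))$ is positive definite at every point of $\Omega$. On the
vector field $c=(c_1,\ldots,c_d)$ and the potential $c_0$ we impose the
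conditions
\begin{equation}\label{ecoef}
\left.
\begin{array}{rl}
1.& c_0\in L_{2,\loc}(\Omega)\text{ and $c_0$ is bounded below,}\\[4pt]
2.& c_k,\ \divv c\in L_{\infty,\loc}(\Omega)
    \text{ and $\divv c$ is bounded above,}\\[4pt]
3.& \kappa\,(c(x)\cdot\xi)^2\le \xi\cdot C(x)\,\xi
    \text{ for all $\xi\in\Ri^d$ and almost all $x$,}
\end{array}
\;\right\}
\end{equation}
where $\kappa>0$ is a constant and the divergence is distributional. Thus $H$ is
the special case of $K$ in which $c$ and $c_0$ vanish.

One calls $K$ \emph{$L_1$-unique} if there is exactly one closed extension
$\widetilde K$ in $L_1(\Omega)$ for which $-\widetilde K$ generates a strongly
continuous semigroup. One calls $H$ \emph{Markov unique} if there is exactly one
self-adjoint extension $\widetilde H$ in $L_2(\Omega)$ for which
$-\widetilde H$ generates a submarkovian semigroup. Robinson and Sikora deduced
$L_1$-uniqueness of $H$ from Markov uniqueness for bounded coefficients
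\cite{RS1} and for coefficients of limited growth \cite{RS2}. Robinson
\cite{Rob} then treated $K$ as well, and replaced the growth bounds by a
condition on the geometry of the metric $C^{-1}$.

To describe this condition write
$\Gamma(\varphi,\psi)=\nabla\varphi\cdot C\,\nabla\psi$ and
$\Gamma(\varphi)=\Gamma(\varphi,\varphi)$. The Riemannian distance from the
origin is
\[
\rho(x)=\sup\{\psi(x)-\psi(0):
\psi\in W^{1,\infty}_{\loc}(\Omega),\ \Gamma(\psi)\le1\}.
\]
We put $B(r)=\{x\in\Omega:\rho(x)<r\}$ and write $|B(r)|$ for the Lebesgue
measure of this ball. The T\"acklind condition \cite{Tac} is
\begin{equation}\label{etac}
\int_1^\infty\frac{r\,dr}{\log(2+|B(r)|)}=\infty .
\end{equation}

\begin{thm}\label{tmain}
Let the coefficients be as above. Suppose that every ball $B(r)$ has finite
measure, that \eqref{etac} holds and that $H$ is Markov unique. Then $H$ and $K$
are $L_1$-unique.
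\end{thm}

This contains Theorem~1.1 of \cite{Rob}. There the balls are assumed to be
bounded, so they have finite measure, and the volume condition is written with
the denominator $\log|B(r)|$ and a large lower limit of integration. That version
implies \eqref{etac}: if $|\Omega|>1$ the two denominators are comparable for
large $r$, and if $|\Omega|\le1$ then \eqref{etac} is automatic.

Our contribution is the proof. The one in \cite{Rob} adapts the argument by which
Grigor'yan \cite{Gri1,Gri2} derived stochastic completeness of complete manifolds
from \eqref{etac}, and which Sturm \cite{Stu} extended to strongly local
Dirichlet forms. It passes through the heat equation and requires a semigroup on
$L_\infty$, parabolic regularity, Gaussian weights and an iteration in space and
time. Time-independent proofs of Grigor'yan's criterion have recently been given
by Gu, Hao, Huang and Sun \cite{GHHS} for graphs and by Ding, Huang, Liu and Zhou
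\cite{DHLZ} for symmetric regular Dirichlet forms. The latter is the shortest
earlier proof known to us. Both papers estimate a resolvent in terms of
capacities.

We work instead with the function $u$ that would obstruct $L_1$-uniqueness, and
use one test function, the excess $(u-e^{t+a\rho})_+$. Testing with truncations
and varying their level is the classical method of De Giorgi and Stampacchia
(see \cite{Sta}). Test functions built from the difference of $u$ and a function
of the distance occur in the work of Rigoli, Salvatori and Vignati \cite{RSV} and
Pigola, Rigoli and Setti \cite{PRS} on the weak maximum principle. In the present
situation their volume hypothesis corresponds to a bound of order $r^2$ on
$\log|B(r)|$. The step which reaches the full condition \eqref{etac} is to vary
the slope $a$ together with the level $t$.

Section~\ref{S2} contains three standard lemmas, with proofs, which translate the
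hypothesis and the conclusion of the theorem into statements about a weak
solution. The argument proper is in Section~\ref{S3}, which ends with a
comparison of methods.

\section{Preliminaries}\label{S2}

All functions are real-valued, and the statements for complex spaces follow by
complexification. We write $(\varphi,\psi)=\int_\Omega\varphi\,\psi$.

The only properties of $\rho$ that we need are
\begin{equation}\label{erho}
\rho\ge0,\qquad \rho\in W^{1,\infty}_{\loc}(\Omega),\qquad \Gamma(\rho)\le1 .
\end{equation}
To verify them fix $x\in\Omega$ and $\varepsilon>0$. On a small Euclidean ball
about $x$ one has $C\ge(1+\varepsilon)^{-2}C(x)$. Hence every $\psi$ with
$\Gamma(\psi)\le1$ satisfies
$|\psi(y)-\psi(z)|\le(1+\varepsilon)\,|C(x)^{-1/2}(y-z)|$ on that ball. As
$\Omega$ is connected, $\rho$ is finite and obeys the same bound. So $\rho$ is
locally Lipschitz and $\Gamma(\rho)\le1$ wherever it is differentiable. The choice
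$\psi=0$ gives $\rho\ge0$.

\subsection{Markov uniqueness}

Define the form $h_N(\varphi)=\int_\Omega\Gamma(\varphi)$ on
\[
D(h_N)=\{\varphi\in W^{1,2}_{\loc}(\Omega):
\varphi^2+\Gamma(\varphi)\in L_1(\Omega)\},
\]
and give this space the norm $(\|\varphi\|_2^2+h_N(\varphi))^{1/2}$.

\begin{lemma}\label{lcore}
If $H$ is Markov unique then $C_c^\infty(\Omega)$ is dense in $D(h_N)$.
\end{lemma}

\begin{proof}
A Cauchy sequence in $D(h_N)$ converges in $W^{1,2}_{\loc}(\Omega)$, because $C$
is locally uniformly positive, and then in $D(h_N)$ by Fatou's lemma. So $h_N$ is
closed. Let $h_D$ be the closure of its restriction to $C_c^\infty(\Omega)$.

By the chain rule, composition with a smooth $1$-Lipschitz function vanishing at
zero preserves both $C_c^\infty(\Omega)$ and $D(h_N)$ and does not increase
$h_N$. Thus $h_N$ and its restriction are Markovian forms. The closure of a
closable Markovian form is Markovian, and a closed Markovian form defines a
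submarkovian semigroup (\cite{FOT}, Theorems~3.1.1 and 1.4.1). Moreover
$h_N(\varphi,\psi)=(H\varphi,\psi)$ for $\varphi\in C_c^\infty(\Omega)$ and
$\psi\in D(h_N)$, so the self-adjoint operators of $h_D$ and $h_N$ both extend
$H$. Markov uniqueness makes them equal, whence $h_D=h_N$.
\end{proof}

\subsection{Accretivity}

By \eqref{ecoef} the number $\omega=\essinf\,(c_0-\divv c)$ is finite. Set
\begin{equation}\label{eq}
\lambda=1+\kappa^{-1}-\omega
\qquad\text{and}\qquad
q=\lambda+c_0-\divv c\ \ge\ 1+\kappa^{-1}.
\end{equation}
By a \emph{bounded solution} we mean a function $u\in L_\infty(\Omega)$ such that
\begin{equation}\label{esol}
(u,(\lambda+K)\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}

\begin{lemma}\label{lrange}
If zero is the only bounded solution then $K$ is $L_1$-unique.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$, $\mu>0$ and
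$F(s)=(s^2+\varepsilon^2)^{1/2}-\varepsilon$. Then
$(F'(\varphi),H\varphi)=\int_\Omega F''(\varphi)\,\Gamma(\varphi)\ge0$ and
$(F'(\varphi),c\cdot\nabla\varphi)=-(F(\varphi),\divv c)$. Since $|F'|\le1$, the
limit $\varepsilon\to0$ gives
\[
\|(\mu+K-\omega)\varphi\|_1
\ge\int_\Omega(\mu-\omega+c_0-\divv c)\,|\varphi|\ge\mu\,\|\varphi\|_1 .
\]
So $K-\omega$ is accretive in $L_1(\Omega)$. By hypothesis and the Hahn--Banach
theorem $\lambda+K$ has dense range, and $\lambda+\omega>0$.

The Lumer--Phillips theorem (\cite{EN}, Theorem~II.3.15) states that if $T$ is
densely defined and accretive, and $\mu+T$ has dense range for one $\mu>0$, then
$T$ is closable and $-\overline T$ generates a contraction semigroup. Hence
$-\overline K$ is a generator. If $\widetilde K$ extends $K$ and $-\widetilde K$
is also a generator, then $\widetilde K\supseteq\overline K$. For large $\mu$
both $\mu+\widetilde K$ and $\mu+\overline K$ are bijective, so
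$\widetilde K=\overline K$.
\end{proof}

\subsection{Elliptic regularity}

The next lemma rests on Friedrichs' commutator estimate \cite{Fri}.

\begin{lemma}\label{lreg}
Every bounded solution $u$ belongs to $W^{1,2}_{\loc}(\Omega)$ and satisfies
\begin{equation}\label{eweak}
\int_\Omega q\,u\,\varphi
=\int_\Omega\big(-\Gamma(u,\varphi)+\varphi\;c\cdot\nabla u\big)
\end{equation}
for all $\varphi\in W^{1,2}(\Omega)$ with compact support in $\Omega$.
\end{lemma}

\begin{proof}
Equation \eqref{esol} says that
$\sum_{k,l}\partial_k\partial_l(c_{kl}u)=\divv f+g$ in the sense of
distributions, where $f_k=(\sum_l\partial_lc_{kl}-c_k)\,u$ and
$g=(\lambda+c_0)\,u$ lie in $L_{2,\loc}(\Omega)$. Let $V$ be open and relatively
compact in $\Omega$, let $j_\varepsilon$ be a standard mollifier with
$\varepsilon$ small, and put $u_\varepsilon=j_\varepsilon*u$. The commutator
\[
\partial_l\big(j_\varepsilon*(c_{kl}u)\big)(x)-c_{kl}(x)\,\partial_lu_\varepsilon(x)
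=\int(\partial_lj_\varepsilon)(x-y)\,\big(c_{kl}(y)-c_{kl}(x)\big)\,u(y)\,dy
\]
is bounded on $V$ uniformly in $\varepsilon$, because $u$ is bounded and $c_{kl}$
is locally Lipschitz. Mollifying the equation therefore gives
$\divv(C\,\nabla u_\varepsilon)=\divv f_\varepsilon+g_\varepsilon$ on $V$, with
$f_\varepsilon$ and $g_\varepsilon$ bounded in $L_2(V)$. Test this with
$\chi^2u_\varepsilon$, where $\chi\in C_c^\infty(V)$. As
$|u_\varepsilon|\le\|u\|_\infty$ and $C$ is uniformly positive and bounded on
$V$, one obtains
\[
\|\chi\,\nabla u_\varepsilon\|_2^2\le b\,(1+\|\chi\,\nabla u_\varepsilon\|_2)
\]
with $b$ independent of $\varepsilon$. Thus $\chi\,\nabla u_\varepsilon$ is
bounded in $L_2$, and $u\in W^{1,2}_{\loc}(\Omega)$.

For $\varphi\in C_c^\infty(\Omega)$ one now has
$(u,H\varphi)=\int_\Omega\Gamma(u,\varphi)$ and
$\int_\Omega c\cdot\nabla(u\varphi)=-\int_\Omega u\,\varphi\,\divv c$. These
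identities turn \eqref{esol} into \eqref{eweak}. The general case follows by
approximation in $W^{1,2}$, since $qu$, $\nabla u$ and $c\cdot\nabla u$ are
locally square integrable.
\end{proof}

\section{$L_1$-uniqueness}\label{S3}

From now on $H$ is Markov unique and the balls have finite measure. Let $u$ be a
non-zero bounded solution and $M=\|u\|_\infty$. For $a>0$ and $t\in\Ri$ we
measure the excess of $u$ over the barrier $e^{t+a\rho}$ by
\[
I(a,t)=\int_\Omega u\,\big(u-e^{t+a\rho}\big)_+ .
\]
The integrand takes values in $[0,M^2]$ and vanishes where $t+a\rho\ge\log M$.
Hence $I$ is finite, continuous in $t$, non-increasing in each variable, and zero
for $t\ge\log M$.

The equation enters only through the following estimate.

\begin{prop}\label{pgrow}
If $a>0$, $t\in\Ri$ and $s\ge0$ then
$\,I(a,t-s)\ge e^{s/a^2}\,I(a,t)$.
\end{prop}

We first deduce the theorem. The idea is that lowering the barrier creates more
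excess than a ball can hold. The surplus lies outside the ball, and there it
survives when the barrier is replaced by a flatter one with a higher starting
level.

\begin{proof}[Proof of Theorem~\ref{tmain}]
It is enough to consider $K$. By Lemma~\ref{lrange} we need only show that the
existence of a non-zero bounded solution $u$ contradicts \eqref{etac}.
Multiplying $u$ by a large constant of suitable sign, we may assume
$I(1,0)\ge1$. In particular $M>1$. For $n\ge0$ set
\[
a_n=2^{-n}\qquad\text{and}\qquad t_n=\max\{t:I(a_n,t)\ge1\}.
\]
The properties of $I$ listed above give $0\le t_0\le t_1\le\cdots\le\log M$.

Let $r>0$, and put $\sigma(r)=\log(2+M^2|B(r)|)$ and $s=a_n^2\,\sigma(r)$. The
ball $B(r)$ contributes at most $M^2|B(r)|$ to $I$, while on its complement
$a_n\rho\ge a_{n+1}r+a_{n+1}\rho$. So Proposition~\ref{pgrow} yields
\[
2+M^2|B(r)|\le I(a_n,t_n-s)\le M^2|B(r)|+I(a_{n+1},\,t_n-s+a_{n+1}r).
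\]
The last term therefore exceeds $1$, and by the definition of $t_{n+1}$
\begin{equation}\label{estep}
t_{n+1}-t_n\ge \tfrac12\,a_n\,r-a_n^2\,\sigma(r).
\end{equation}

Put $r_n=4\,(t_{n+1}-t_n)/a_n$. By \eqref{estep}, the inequality
$r/\sigma(r)\ge4a_n$ implies $r\le r_n$. If $r>r_0$ it follows that
$r/\sigma(r)<4a_0$. There is then an $n\ge1$ with $4a_n\le r/\sigma(r)<8a_n$, and
$r\le r_n$ for this $n$. Consequently
\[
\int_{r_0}^\infty\frac{r\,dr}{\sigma(r)}
\le\sum_{n\ge1}8\,a_n\,r_n
=32\sum_{n\ge1}(t_{n+1}-t_n)\le32\log M .
\]
But $\sigma(r)\le2\log M+\log(2+|B(r)|)$, which is at most a constant multiple of
$\log(2+|B(r)|)$. This contradicts \eqref{etac}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pgrow}]
Write $\psi=e^{t+a\rho}$, $w=(u-\psi)_+$ and $A=\{u>\psi\}$. By \eqref{erho} and
Lemma~\ref{lreg} one has $\Gamma(\psi)\le a^2\psi^2$,
$w\in W^{1,2}_{\loc}(\Omega)$ and $\nabla w=\one_A(\nabla u-\nabla\psi)$. For
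$\eta\in C_c^\infty(\Omega)$ the choice $\varphi=\eta^2w$ in \eqref{eweak} gives
\[
\int_\Omega q\,\eta^2u\,w=\int_A\Big(-\eta^2\,\Gamma(u)+\eta^2\,\Gamma(u,\psi)
-2\,\eta\,w\,\Gamma(u,\eta)+\eta^2w\;c\cdot\nabla u\Big).
\]
Set $X=|\eta|\,\Gamma(u)^{1/2}$ and
$Y=a\,|\eta|\,\psi+2\,w\,\Gamma(\eta)^{1/2}+\kappa^{-1/2}|\eta|\,w$. By the
Cauchy--Schwarz inequality and the third condition in \eqref{ecoef}, the
integrand on the right is at most
\[
-X^2+XY\le\tfrac14\,Y^2
\le a^2\eta^2\psi^2+4\,w^2\,\Gamma(\eta)+\kappa^{-1}\eta^2w^2 .
\]
On $A$ both $\psi$ and $w$ lie between $0$ and $u$. Since $q\ge1+\kappa^{-1}$ by
\eqref{eq}, the term containing $\kappa^{-1}$ is absorbed on the left, and
\begin{equation}\label{ecut}
\int_\Omega\eta^2u\,w\le a^2\int_A\eta^2u\,\psi+4M^2\int_A\Gamma(\eta).
\end{equation}

The weights $uw$ and $\one_Au\psi$ are bounded. So each term of \eqref{ecut} is
continuous in $\eta$ for the norm of $D(h_N)$, and Lemma~\ref{lcore} extends the
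inequality to all $\eta\in D(h_N)$. Choose $R>0$ with $t+aR>\log M$, so that
$A\subseteq B(R)$ up to a null set, and take $\eta=(R+1-\rho)_+\wedge1$. This
function is in $D(h_N)$, because $\eta^2+\Gamma(\eta)\le2\,\one_{B(R+1)}$ almost
everywhere, and it equals $1$ on the open set $B(R)$. Thus \eqref{ecut} becomes
\[
I(a,t)\le a^2J(t),\qquad\text{where}\quad
J(t)=\int_{\{u>e^{t+a\rho}\}}u\,e^{t+a\rho}.
\]
Finally
$(u-e^{t+a\rho})_+=\int_t^\infty e^{\tau+a\rho}\,\one_{\{u>e^{\tau+a\rho}\}}\,d\tau$,
so $I(a,t)=\int_t^\infty J(\tau)\,d\tau$ by Tonelli's theorem. Hence
$I(a,\cdot\,)$ is locally absolutely continuous and $I+a^2\partial_tI\le0$ almost
everywhere. Therefore $t\mapsto e^{t/a^2}I(a,t)$ is non-increasing, which is the
assertion.
\end{proof}

We close by comparing this argument with its predecessors. In \cite{Rob} a
bounded solution is converted into a solution of the heat equation with zero
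initial value. The weighted estimate for the latter is derived for $H$ and again
for $K$, and is then fed into Grigor'yan's iteration. From that paper we retain
the range criterion for $L_1$-uniqueness and the use of Markov uniqueness to
admit cut-offs which do not vanish near $\partial\Omega$. The whole parabolic
part is replaced by the two proofs in this section, and the drift costs one term
in $Y$.

The proof in \cite{DHLZ} starts from a resolvent which loses mass. It bounds the
flux of a truncation of this resolvent by means of equilibrium potentials,
combines the bound with a logarithmic energy estimate, and averages over radial
cut-offs. It covers jump forms and gives a capacity criterion, neither of which
we obtain. Its conclusion, however, is conservation for a symmetric semigroup. To
arrive at Theorem~\ref{tmain} from there one would still need the material of
Section~\ref{S2}, a comparison principle passing from conservation to the
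vanishing of bounded solutions, and a treatment of the drift. The proof above
solves no auxiliary equation and needs no potential theory or comparison
principle. Beyond Section~\ref{S2} it consists of the test inequality
\eqref{ecut} and the recursion \eqref{estep}.

\end{document}
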